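\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\lj}{[\![}
\newcommand{\rj}{]\!]}
\newcommand{\tr}{\mathsf t}
\newcommand{\step}[1]{\medskip\noindent{\bf (#1)}}

\begin{document}
\frenchspacing
\title[On global solutions of the Muskat problem]{On global solutions of the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R35, 35B40, 35B44; Secondary: 53E40, 76S05}
\keywords{Muskat problem, Mullins-Sekerka problem, surface tension, ball condition, degenerate equilibria, infinite time singularity}

\begin{abstract}
We study the long-time behavior of the two-phase Muskat problem with surface tension, with and without phase transition. A solution is shown to be global, and to converge exponentially to a union of disjoint spheres, as soon as the radius in the ball condition decays no faster than a certain power of time. No bound on a norm of the interface is assumed. In every dimension $n\ge3$ we then show that a hypothesis of this kind cannot be avoided: there are smooth global solutions with connected interface which converge to two touching spheres. Their catenoidal neck closes like $t^{-1/(n-3)}$ for $n\ge4$, and at a rate between $e^{-C\sqrt t}$ and $e^{-c\sqrt t}$ for $n=3$.
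\end{abstract}
\maketitle

\section{Introduction}
In the Muskat problem, surface tension drives the interface between two fluids which fill a porous medium. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^2$-boundary. One fluid occupies an open set $\Omega_1(t)\Subset\Omega$ with $m$ components, and the other one the connected set $\Omega_2(t)=\Omega\setminus\bar\Omega_1(t)$. The interface $\Gamma(t)=\partial\Omega_1(t)$ has outer normal $\nu$, normal velocity $V$, second fundamental form $A=\nabla\nu$, and mean curvature $\kappa={\rm tr}\,A$. Thus $\kappa=n-1$ on the unit sphere. The coefficient $k$ equals a constant $k_i>0$ in $\Omega_i$, and $\lj q\rj=q_2-q_1$.

In both models considered here, $q$ is harmonic in $\Omega\setminus\Gamma(t)$ and $\partial_\nu q=0$ on $\partial\Omega$. With the surface tension absorbed in $k$, the {\em Muskat flow} is determined by
\begin{equation}\label{M}
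\lj q\rj=-\kappa,\qquad \lj k\partial_\nu q\rj=0,\qquad V=-k\partial_\nu q\qquad\text{on }\Gamma(t).
\end{equation}
The {\em Muskat flow with phase transition} reads, after a scaling of the pressure and of $k$ by the densities,
\begin{equation}\label{MT}
q_1=q_2=\kappa,\qquad V=\lj k\partial_\nu q\rj\qquad\text{on }\Gamma(t).
\end{equation}
In this form it coincides with the Mullins-Sekerka problem.

Pr\"uss and Simonett \cite{PS} proved that both problems are well-posed for initial interfaces of class $W^s_p$, $s>2+(n-1)/p$, and that solutions are smooth for $t>0$. The area decreases. The volume of each component of $\Omega_1$ is conserved for \eqref{M}, and the total volume for \eqref{MT}. The {\em non-degenerate equilibria} are the unions of $m$ disjoint spheres in $\Omega$, of equal radii in case \eqref{MT}, and \cite[Theorem 1.1]{PS} decides which of them are stable.

To describe their result on arbitrary solutions, let the {\em ball radius} $b(\Gamma)$ be the largest number $b$ such that every point of $\Gamma$ is touched by a ball of radius $b$ in $\Omega_1$ and by one in $\Omega_2$. Then \cite[Theorem 6.1]{PS} states that a solution is global and converges exponentially to a non-degenerate equilibrium if, on its maximal interval of existence $[0,t_+)$,
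\begin{equation}\label{PS}
\text{(i) }\ \sup_t|\Gamma(t)|_{W^s_p}<\infty\qquad\text{and}\qquad\text{(ii) }\ \inf_t b(\Gamma(t))>0.
\end{equation}
Our first result removes (i), and it allows the ball radius in (ii) to tend to zero.

\begin{theorem}\label{thm1}
Let $n\ge2$ and let $\Gamma(t)$ be a solution of \eqref{M} or \eqref{MT}. Suppose there are $c>0$ and $0\le\alpha<1/(6n-5)$ with
$$b(\Gamma(t))\ge c(1+t)^{-\alpha},\qquad 0\le t<t_+.$$
Then $t_+=\infty$, and $\Gamma(t)$ converges to a non-degenerate equilibrium at an exponential rate, in every $C^j$-norm.
\end{theorem}

One would like to go further and show that every global solution converges exponentially to one of the equilibria of \cite{PS}. For $n\ge3$ this is false.

\begin{theorem}\label{thm2}
Let $n\ge3$, let $k_1,k_2>0$ be arbitrary, and let $\Omega$ be a ball of radius larger than $2$ centered at the origin. Each of the problems \eqref{M} and \eqref{MT} has a smooth global solution with the following properties.
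\begin{enumerate}
\item[{\bf (a)}] $\Gamma(t)$ is an embedded sphere for all $t\ge0$. It converges in the Hausdorff metric to the degenerate equilibrium
$$\Gamma_\infty=\partial B(e_n,1)\cup\partial B(-e_n,1),$$
and its mean curvature converges uniformly to $n-1$.
\item[{\bf (b)}] With $r(t)={\rm dist}(0,\Gamma(t))$, the surfaces $\Gamma(t)/r(t)$ converge in $C^2_{loc}$ to a catenoid, and $b(\Gamma(t))\asymp r(t)$.
\item[{\bf (c)}] For large $t$,
\begin{align*}
r(t)&\asymp t^{-1/(n-3)}, & |\Gamma(t)|-|\Gamma_\infty|&\asymp r(t)^{n-1} &&\text{if } n\ge4,\\
\log(1/r(t))&\asymp\sqrt t, & |\Gamma(t)|-|\Gamma_\infty|&\asymp r(t)^2\log(1/r(t)) &&\text{if } n=3.
\end{align*}
\end{enumerate}
\end{theorem}

So degenerate equilibria do occur as limits, the topology can change at $t=\infty$, and neither the interface nor its area need converge exponentially. For $n\ge4$ the supremum of the exponents $\alpha$ for which Theorem \ref{thm1} holds lies between $1/(6n-5)$ and $1/(n-3)$. Hence a power of $t$ is the correct form of the hypothesis, and our exponent has the correct order in $n$. We do not determine the exact threshold. Nor do we decide whether the hypothesis can be dropped for $n=2$.

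\medskip
Stability of spheres was studied in \cite{ES,FT}, and more recently, with gravity, in \cite{GGPS,GGHPS}. For well-posedness with rough data we refer to \cite{Ng,CHN}. The closest results for large data concern weak solutions of \eqref{MT} with $k_1=k_2$ on a torus. In the plane, Julin, Morini, Ponsiglione and Spadaro \cite{JMPS} obtain exponential convergence to a union of disks under a bound on the perimeter. For $n=3$, Julin, Morini, Oronzio and Spadaro \cite{JMOS} show that the solution approaches a union of balls, and that it converges exponentially if these balls stay separated. Fusco, Julin and Morini \cite{FJM} upgrade the latter to smooth convergence. Theorem \ref{thm2} shows that, in a bounded container, such a separation hypothesis is needed even for smooth solutions.

As in these papers, convergence will come from a quantitative form of Alexandrov's theorem. Ours follows the argument of Montiel and Ros \cite{MR}, which was made quantitative in \cite{JN}, and ends with an inequality from \cite{MPS}. The point here is its explicit dependence on $b(\Gamma)$.

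Catenoidal necks which close in infinite time were found for the mean curvature flow by Chen and Sun \cite{CS}, by shooting and barriers. We also use a shooting argument, in the form of Wa\.zewski's principle. But our flows are non-local, of third order, and have no comparison principle, and \eqref{M} degenerates in the thin gap between the spheres. In place of barriers we use two indefinite combinations of the dissipation and the second variation of area. The idea of differentiating the dissipation along the flow is taken from \cite{AFJM}.

\medskip
We write $\|\cdot\|_p$ and $(\cdot|\cdot)$ for the norm of $L_p(\Gamma)$ and the inner product of $L_2(\Gamma)$, and $B$ for the unit ball. The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

\section{Transmission problems and regularity}
We treat both problems at once. For \eqref{M} let $W=H^1(\Omega\setminus\Gamma)$ and $\tr\varphi=-\lj\varphi\rj$. For \eqref{MT} let $W=H^1(\Omega)$ and $\tr\varphi=\varphi|_\Gamma$. Given $f$ on $\Gamma$, let $q_f$ minimize $\int_\Omega k|\nabla\varphi|^2$ among all $\varphi\in W$ with $\tr\varphi=f$. Define $G$ and $\cD$ by
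\begin{equation}\label{weak}
(Gf|\tr\varphi)=\int_\Omega k\nabla q_f\cdot\nabla\varphi\quad(\varphi\in W),\qquad \cD(f,g)=(Gf|g),\qquad \cD(f)=\cD(f,f).
\end{equation}
Then $q=q_\kappa$, and both flows take the form
$$V=-G\kappa,\qquad \frac{d}{dt}|\Gamma(t)|=-D,\qquad D:=\cD(\kappa).$$
By minimality, $\cD(\phi|_\Gamma)\le C\|\nabla\phi\|^2_{L_2(\Omega)}$ for $\phi\in H^1(\Omega)$. The flows are invariant under $(x,t)\mapsto(\ell x,\ell^3t)$, which multiplies $D$ by $\ell^{n-4}$. As usual for quasilinear parabolic equations on closed manifolds, smooth initial surfaces give solutions which are smooth up to $t=0$ and depend continuously on the data in $C^\infty$.

A {\em patch} of size $r$ is a ball centered on $\Gamma$ whose radius is a small multiple of $r\le b(\Gamma)$. Coverings by patches are always taken with bounded overlap. We say that $\Gamma$ has {\em bounded geometry at scale $r$} if $b(\Gamma)\ge cr$ and $|\nabla^jA|\le C_jr^{-1-j}$ for all $j$. In this case local elliptic regularity gives, on both sides of $\Gamma$ in each patch,
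\begin{equation}\label{ell}
|\nabla^jq|\le C_jr^{-1-j}(1+r^{2-n/2}\sqrt D),\qquad j\ge1.
\end{equation}
We combine this with the interpolation inequality
\begin{equation}\label{interp}
r^i\sup_U|\nabla^if|\le C\vartheta^{-i-d/2}r^{-d/2}\|f\|_{L_2(U)}+C\vartheta^{j-i}r^j\sup_U|\nabla^jf|.
\end{equation}
Here $i<j$, $0<\vartheta<1$, and $U$ is the intersection of a patch with a phase ($d=n$) or with $\Gamma$ ($d=n-1$).

\begin{proposition}\label{smooth}
Let $\Gamma(t)$, $0\le t\le T$, be a smooth solution with $b(\Gamma(t))\ge1$ and $\int_0^TD\,dt\le\Lambda$. Then $|\nabla^jA|\le C$ for $t\ge t_0>0$, where $C$ depends only on $n,k,j,\Lambda,t_0$. If $\Gamma(0)$ has bounded geometry at scale $1$, this holds on $[0,T]$, with $C$ depending on the initial bounds instead of $t_0$.
\end{proposition}

\begin{proof}
{\bf (a)} We have $|\frac d{dt}\int_{\Omega_1(t)}\phi|=|\cD(\kappa,\phi)|\le C\sqrt D\,\|\nabla\phi\|_{L_2(\Omega)}$. If a point of $\Gamma(t')$ has distance at least $2\delta$ from $\Gamma(t)$, with $\delta\le1/2$, then a ball of radius $\delta$ changes its phase between $t$ and $t'$. A bump function on this ball yields $\delta^{n+2}\le C\Lambda|t-t'|$. So $\Gamma(t)$ is uniformly continuous in the Hausdorff metric, and by the ball condition so are its tangent planes. Hence $\Gamma(t)$ is locally a graph $z=h(y,t)$ over a fixed hyperplane, on cylinders of uniform size.

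Let $s\in\{3/4,5/4,7/4,\dots\}$ and suppose that these graphs are uniformly bounded in $C^{s+1}$. This is true for $s=3/4$. It suffices to bound them in $C^{s+3/2}$ after a short waiting time. After a dilation we may assume
$$\|h\|_{C^2}+\|h\|_{C^{s+1}}\le\delta\quad\text{on }\{|y|<4\},\qquad t_1-2\tau\le t\le t_1,$$
where $\delta$ is at our disposal and $\tau\le1/2$ depends on $\delta$. Fix $1\le\beta<\beta'\le2$. Below, $C$ is independent of $\delta,\beta,\beta'$. The constants $C_*$ may depend on $\delta$ and grow like a power of $(\beta'-\beta)^{-1}$.

\step{b} Put $\hat q(y,z)=q(y,z+h(y))$. Then \eqref{weak} becomes locally
$$\int k\,a\nabla\hat q\cdot\nabla\varphi=-\int_{z=0}h_t\,\tr\varphi,\qquad \|a-I\|_{C^s}\le C\delta .$$
Let $\zeta$ be a cut-off which equals $1$ on $B_\beta$ and is supported in $B_{\beta''}$, $\beta''=(\beta+\beta')/2$. Set $Y=\|h\|_{C^{s+3}(|y|<\beta')}$. By Schauder's estimate, on both halves of $B_{\beta''}$,
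$$\|\nabla\hat q\|_{C^s}\le CY+C_*(1+\sqrt D).$$
Let $\bar q$ be the mean of $\hat q$, taken separately on the two halves in case \eqref{M}. Then $|\tr\bar q|\le C(1+\sqrt D)$. We test with $\zeta\varphi$, where $\varphi$ is a minimizer of the flat problem, that is, a multiple of a Poisson extension on each side. This gives
$$\zeta h_t=-c_0|\nabla|\big(\zeta(\kappa-\tr\bar q)\big)+R,$$
with $c_0=k_1k_2/(k_1+k_2)$ for \eqref{M} and $c_0=k_1+k_2$ for \eqref{MT}. Here $(R|\tr\varphi)=\int k(f\cdot\nabla\varphi-g\varphi)$, where
$$f=(I-a)\zeta\nabla\hat q+(\hat q-\bar q)\nabla\zeta,\qquad g=a\nabla\hat q\cdot\nabla\zeta .$$
The half-space Schauder estimate and interpolation imply
$$\|R\|_{C^s}\le C(\|f\|_{C^s}+\|g\|_{C^{s-1/2}})\le C\delta Y+C_*(1+\sqrt D).$$
Moreover $\|\kappa+\Delta h\|_{C^{s+1}}\le C\delta Y$, by the tame product estimate and $\|h\|_{C^2}\le\delta$.

\step{c} Let $J_\beta=[t_1-\beta\tau,t_1]$, and let $\chi(t)$ equal $1$ on $J_\beta$ and vanish to the left of $J_{\beta'}$. By (b), $u=\chi\zeta h$ satisfies
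$$\partial_tu+c_0|\nabla|^3u=R',\qquad \|R'\|_{C^s}\le C\delta Y+C_*(1+\sqrt D).$$
For the Littlewood-Paley pieces of $u$ we have
$$2^{js}\|\Delta_ju(t)\|_\infty\le C\int^te^{-c2^{3j}(t-t')}\|R'(t')\|_{C^s}\,dt'.$$
The Hardy-Littlewood maximal theorem and the Cauchy-Schwarz inequality therefore yield
$$\|u\|_{L_2(C^{s+3})}+\|u\|_{L_\infty(C^{s+3/2})}\le C\|R'\|_{L_2(C^s)}.$$
Choose $\delta$ small. Then $S(\beta)=\|h\|_{L_2(J_\beta;C^{s+3}(|y|<\beta))}$ satisfies $S(\beta)\le\frac12S(\beta')+C_*$. The standard iteration lemma \cite[Lemma V.3.1]{Gi} bounds $S(3/2)$, and the last display then bounds $h(t_1)$ in $C^{s+3/2}(|y|<1)$.

If bounds at $t=0$ are available and $t_1\le2\tau$, take $J_\beta=[0,t_1]$ and $\chi=1$, and add the free evolution of $u(0)$.
\end{proof}

Since $\int D\,dt\le|\Gamma(0)|$, Proposition \ref{smooth} shows that (ii) implies (i) in \eqref{PS}. In particular, \cite[Theorem 6.1]{PS} gives the following.

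\begin{corollary}\label{cont}
If $t_+<\infty$, then $\inf_{t<t_+}b(\Gamma(t))=0$.
\end{corollary}

\section{Convergence to equilibria}
Let $E_1,\dots,E_m$ be the components of $\Omega_1$. Their boundaries are connected, as $\Omega_2$ is. Define $R_j$ by $|B_{R_j}|=|E_j|$.

\begin{proposition}\label{loj}
Suppose $\Gamma$ is smooth, $|\Gamma|\le P$, and $b(\Gamma)\ge r$ with $r\le1$. Then
$$0\le|\Gamma|-\sum_j|\partial B_{R_j}|\le Cr^{5-6n}D,\qquad C=C(\Omega,k,P).$$
In case \eqref{MT} we also have $R_i-R_j\to0$ as $r^{5-6n}D\to0$.
\end{proposition}

\begin{proof}
The first inequality is the isoperimetric one. For the second we may assume $D\le\ep r^{6n-5}$ with a small fixed $\ep$. Let $\Sigma=\partial E$ be a component of $\Gamma$, let $\lambda=(n-1)\lambda_0$ be the mean of $\kappa$ over $\Sigma$, and put $\mu=\|\kappa-\lambda\|_{L_2(\Sigma)}$.

\step{a} Cover $\Sigma$ by at most $Cr^{1-n}$ patches. The trace and Poincar\'e inequalities on both sides of $\Sigma$ bound the squared $L_2$-oscillation of $\kappa$ on a patch by $Cr\int|\nabla q|^2$, the integral being taken over a slightly larger patch. So the means of $\kappa$ over neighboring patches differ by at most $Cr^{1-n/2}$ times the local $L_2$-norm of $\nabla q$. Summing along a chain and using the Cauchy-Schwarz inequality, we see that any two means differ by at most $Cr^{3/2-n}\sqrt D$. Hence
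\begin{equation}\label{mu}
\mu^2\le Cr^{3-2n}D\le C\ep r^{4n-2}.
\end{equation}

\step{b} Minkowski's formula $(n-1)|\Sigma|=\int_\Sigma\kappa\,x\cdot\nu$ gives
\begin{equation}\label{mink}
|\Sigma|=n\lambda_0|E|+O(\mu).
\end{equation}
As $|\Sigma|\ge cr^{n-1}$ and $|\Sigma|\ge c|E|$, it follows that $\lambda_0\ge c$. Let $\ell(x)\in[r,{\rm diam}\,\Omega]$ be the inner cut distance, and let $\kappa_i$ be the principal curvatures. Then
$$|E|=\int_\Sigma\int_0^{\ell(x)}\prod_i(1-t\kappa_i)\,dt\,d\Sigma.$$
The product is at most $(1-t\kappa/(n-1))_+^{n-1}$. For $t\le r/2$ all factors lie in $[1/2,3/2]$, so that this bound improves by $ct^2|\mathring A|^2$, where $\mathring A$ is the trace-free part of $A$. Furthermore
$$(1-t\kappa/(n-1))_+^{n-1}\le(1-t\lambda_0)_+^{n-1}+C|\kappa-\lambda|+C|\kappa-\lambda|^{n-1}.$$
By $|\kappa-\lambda|\le C/r$ and \eqref{mu}, the last two terms have integral at most $C\mu$. Thus
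$$|E|+cr^3\int_\Sigma|\mathring A|^2\le\frac{|\Sigma|}{n\lambda_0}+C\mu\le|E|+C\mu,$$
and consequently $\int_\Sigma|A-\lambda_0I|\le C\ep^{1/4}r^{n-2}$.

\step{c} The map $f=\nu-\lambda_0x$ has tangential gradient $A-\lambda_0I$, which is bounded by $C/r$. We repeat the chain argument with patches of size $\eta r$ and the $L_1$-Poincar\'e inequality, and find
$${\rm osc}_\Sigma f\le C\eta+C\eta^{2-n}\ep^{1/4}.$$
Choosing first $\eta$ and then $\ep$, we make $|\nu-\lambda_0(x-x_0)|$ as small as we wish, for some $x_0$. Then every ray from $x_0$ crosses $\Sigma$ transversally and outwards, hence exactly once. So $\Sigma$ is a $C^1$-small radial graph over the sphere which has the same volume and barycenter.

For a $C^1$-small graph $u$ over the unit sphere, normalized in this way, \cite[Theorem 1.3]{MPS} states that $\|u\|_{H^1}$ is at most a constant times the $L_2$-oscillation of the mean curvature. By Taylor expansion, the excess of area is at most $C\|u\|_{H^1}^2$. After scaling we get $|\Sigma|-|\partial B_R|\le CR^2\mu^2$, where $|B_R|=|E|$. Now \eqref{mu} proves the inequality.

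\step{d} In case \eqref{MT} we have $q\in H^1(\Omega)$. Its mean over a patch on $\Sigma$ differs from its mean over $\Omega$ by $O(r^{-n/2}\sqrt D)$, and from $\lambda$ by $O(r^{3/2-n}\sqrt D)$. By \eqref{mink} and (c), $\lambda_0=1/R+O(r^{-n}\mu)$. Hence $1/R_i-1/R_j\to0$, and the $R_j$ are bounded.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
By Corollary \ref{cont} the solution is global. Put $r=c(1+t)^{-\alpha}$, with $c\le1$, and $\sigma=1-(6n-5)\alpha>0$. Let $P_*$ be the area of $m$ spheres with the conserved volumes $|E_j|$ in case \eqref{M}, and of $m$ equal spheres with total volume $|\Omega_1|$ in case \eqref{MT}. Set $\Phi(t)=|\Gamma(t)|-P_*$.

In both cases $\sum_j|\partial B_{R_j}|\le P_*$, so $\Phi\le Cr^{5-6n}D$. As $D$ is integrable and $r^{6n-5}$ is not, $r^{5-6n}D\to0$ along a sequence $t_i\to\infty$. Proposition \ref{loj} gives $\Phi(t_i)\to0$, and hence $\Phi\ge0$. From $\dot\Phi=-D$ we conclude
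$$0\le\Phi(t)\le Ce^{-ct^\sigma},\qquad \int_t^{t+1}\sqrt D\le Ce^{-ct^\sigma/2}.$$
Apply Proposition \ref{smooth} on $[t-1,t]$ after a dilation by $1/r$. For large $t$ we may take $\Lambda=1$, because $r^{1-n}\Phi(t-1)\to0$. So $\Gamma(t)$ has bounded geometry at scale $r$. Now \eqref{ell} and \eqref{interp} with $\vartheta=1/t$ give, for all $j$ and $l$, an exponent $l'$ such that $\|V\|_{C^j}\le C(t^{l'}\sqrt D+t^{-l})$. Therefore
\begin{equation}\label{tail}
\int_T^\infty t^l\,\|V\|_{C^j}\,dt=O(T^{-l})\qquad\text{for all } j,l.
\end{equation}
Let $F_t:\Gamma(T)\to\Gamma(t)$ be the normal flow. The time derivatives of $dF_t$ and of $\nabla^jA$ are bounded by a power of $t$ times $\|V\|_{C^{j+2}}$. By \eqref{tail}, all $\nabla^jA$ stay bounded. Moreover, if $T$ is large, then $F_t-{\rm id}$ is much smaller than $b(\Gamma(T))$ in $C^1$, for all $t\ge T$. So the $F_t$ are uniformly bi-Lipschitz embeddings which stay away from $\partial\Omega$.

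Thus both conditions in \eqref{PS} hold, and \cite[Theorem 6.1]{PS} yields exponential convergence to a non-degenerate equilibrium. By interpolation it holds in every $C^j$. \hfill$\square$

\section{Area and dissipation of dumbbells}
From now on $n\ge3$, and $\Omega$ is as in Theorem \ref{thm2}. We write $x=(y,z)\in\R^{n-1}\times\R$, $\rho=|y|$, and $\omega=|S^{n-2}|$. Sets and functions are called {\em symmetric} if they are invariant under $O(n-1)$ and under $z\mapsto-z$. A superscript $+$ denotes the part in $\{z>0\}$.

Consider a smooth, embedded, symmetric hypersurface $\Gamma$ whose upper half is generated by a curve $(\rho(s),z(s))$, $0\le s\le\ell$, running from the {\em waist} $(r,0)$ to the axis. Here $s$ is arc length, $\rho'=\sin\theta$, $z'=\cos\theta$ and $\theta(0)=0$. We call $\Gamma$ a {\em dumbbell} if
\begin{itemize}
\item $|\Omega_1|=2|B|$ and $|\kappa-(n-1)|\le r^{1/4}$;
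\item $\rho$ increases on a {\em lower arc} $[0,s_1]$ and decreases on an {\em upper arc} $[s_1,\ell]$.
\end{itemize}
The waist radius $r$ is always assumed to be small. The principal curvatures are $-\theta'$ and, with multiplicity $n-2$, $\cos\theta/\rho$. This gives the classical identity
\begin{equation}\label{del}
(\rho^{n-2}\cos\theta)'=\kappa\rho^{n-2}\rho'.
\end{equation}
Integrating from the waist and from the axis, we obtain
\begin{align*}
\cos\theta&=(r/\rho)^{n-2}+(1+O(r^{1/4}))\rho\,(1-(r/\rho)^{n-1})&&\text{on the lower arc},\\
\cos\theta&=(1+O(r^{1/4}))\rho&&\text{on the upper arc}.
\end{align*}
Let $w=r^{n-2}\rho^{1-n}$ on the lower arc and $w=0$ on the upper arc. The following facts are read off from these formulas.
\begin{enumerate}
\item[(G1)] All principal curvatures equal $1+O(w+r^{1/4})$. As $r\to0$, $\Gamma/r$ converges in $C^2_{loc}$ to the catenoid $\cos\theta=\rho^{2-n}$. Also $\Gamma^+$ converges to $\partial B(e_n,1)$ in the Hausdorff metric, and in $C^2$ away from the origin.
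\item[(G2)] For $2r\le\rho\le1/2$ the lower arc is an increasing graph $z(\rho)$ with $c(r+\rho^2)\le z\le C\rho$ and $dz/d\rho\le Cz/\rho$. Moreover $b(\Gamma)\asymp r$.
\item[(G3)] $\rho\asymp\min(r+s,\ell-s)$. So $\Gamma^+$ is uniformly bi-Lipschitz to a sphere with a small cap removed. In particular $\|v\|_p\le C\|v\|_{H^1}$ for $p=2(n-1)/(n-3)$ if $n\ge4$, and for each finite $p$ if $n=3$.
\item[(G4)] The only zeros of $\rho'$ are $0$ and $s_1$, and they are simple. Hence, in a continuous family of smooth symmetric surfaces, the second property of a dumbbell persists as long as the first one does.
\end{enumerate}
Let $\lambda$ denote the mean of $\kappa$ over $\Gamma$.

\begin{lemma}\label{poinc}
A symmetric function $f$ with mean $\bar f$ satisfies $\|f-\bar f\|_2^2\le C\cD(f)$. Furthermore
\begin{equation}\label{force}
\int_{\Gamma^+}(\kappa-\lambda)\nu_z=\omega r^{n-2}(1+O(r)),\qquad cr^{2n-4}\le D\le C\|V\|_2^2.
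\end{equation}
\end{lemma}

\begin{proof}
For the first claim it suffices to find, for $\varphi\in H^1(\Omega_i^+)$, a constant $\varphi_0$ with $\|\varphi-\varphi_0\|_{L_2(\Gamma^+)}\le C\|\nabla\varphi\|_{L_2(\Omega_i^+)}$. For dyadic $R\in[2r,1/8]$ let $U_R$ be the part of $\{R<\rho<4R\}$ where $z(\rho)<z<z(\rho)+R$ if $i=1$, and where $0<z<z(\rho)$ if $i=2$. Divide $y$ by $R$, and divide $z$ by $R$ or $z(R)$, respectively. By (G2) the resulting domains are uniformly Lipschitz. As $cR^2\le z(R)\le CR$, the means $\varphi_R$ over $U_R$ satisfy
$$\int_{\Gamma\cap\partial U_R}|\varphi-\varphi_R|^2+R^{n-1}|\varphi_R-\varphi_{2R}|^2\le C\int_{U_R\cup U_{2R}}|\nabla\varphi|^2.$$
By (G1), the same holds for two end pieces of size $r$ and $1$. Take $\varphi_0$ to be the mean over the last piece, and sum by means of the discrete Hardy inequality
$$\sum R^{n-1}|\varphi_R-\varphi_0|^2\le C\sum R^{n-1}|\varphi_R-\varphi_{2R}|^2.$$

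The identity in \eqref{force} follows from \eqref{del} and $\nu_z=-\rho'$. Together with $\|\kappa-\lambda\|_2^2\le CD$ it gives the lower bound for $D$. The upper bound follows from $D=-(\kappa-\lambda|V)$.
\end{proof}

Let $\Phi=|\Gamma|-2|\partial B|$. Put $e(r)=r^{n-1}$ if $n\ge4$, and $e(r)=r^2\log(1/r)$ if $n=3$. Note that $r^{2n-4}=o(e(r))$.

\begin{lemma}\label{area}
If $D\le Kr^{2n-4}$ and $r\le r_0(K)$, then $|\lambda-(n-1)|\le r^{1/2}$ and $\Phi\asymp e(r)$, with constants independent of $K$.
\end{lemma}

\begin{proof}
Let $\mu=\|\kappa-\lambda\|_2$, so that $\mu^2=o(e(r))$, and let $a=\rho(s_1)=1+o(1)$. Define $\theta_a\in[-\pi/2,\pi/2]$, of the same sign as $\theta$, by $\cos\theta_a=\rho/a$. We use the classical calibration
$$1-\cos(\theta-\theta_a)=1-(\rho/a)z'-\sqrt{1-\rho^2/a^2}\,|\rho'|.$$
Let $I$ be the integral of the left side over $\Gamma^+$. The three terms on the right integrate to $|\Gamma^+|$, $(n-1)|B|/a$, and $a^{n-1}|B|-\omega\int_0^r\rho^{n-2}\sqrt{1-\rho^2/a^2}\,d\rho$. Hence
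\begin{equation}\label{cal}
\Phi/2=I-\frac{\omega+o(1)}{n-1}\,r^{n-1}+O((a-1)^2).
\end{equation}

By \eqref{del}, $J=\rho^{n-2}(\cos\theta-\cos\theta_a)$ satisfies $J'=(\kappa-(n-1)/a)\rho^{n-2}\rho'$. Since $J(s_1)=J(\ell)=0$, we get $|\lambda-(n-1)/a|\le C\mu$. The Cauchy-Schwarz inequality now gives
$$J=r^{n-2}(1-r/a)+O(\mu\rho^{(n-1)/2}),\qquad J=O(\mu\rho^{(n-1)/2})$$
on the lower and the upper arc, respectively. It also gives $|J|\le C\mu|s-s_1|\le C\mu|\theta|$ where $\rho\ge1/4$, so that $|\theta-\theta_a|\le C\mu$ there. On the rest of the curve, except for the part $\rho\le2r$ of the lower arc, we have $|\theta-\theta_a|\asymp\rho^{2-n}|J|$. It follows that $I\le Ce(r)$, and that $I\ge ce(r)$ if $n=3$.

If $n\ge4$, the catenoid has finite height $z_\infty>0$, and on it $(\rho^{n-1}\sin\theta+z)'=(n-1)\rho^{n-2}$. By (G1) and Fatou's lemma,
$$\liminf_{r\to0}r^{1-n}I\ge\omega\int_0^\infty\rho^{n-2}(1-\sin\theta)\,ds=\frac{\omega(1+z_\infty)}{n-1}.$$
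In all cases, then, the first two terms in \eqref{cal} add up to a quantity comparable to $e(r)$.

Finally, Minkowski's formula gives $\Phi=2n|B|(1/a-1)+O(\mu)$. Comparing with \eqref{cal}, we find $|a-1|\le C(\mu+e(r))$. So $(a-1)^2=o(e(r))$, and both claims follow.
\end{proof}

Next we turn to the second variation of area. We set
$$L=-\Delta_\Gamma-|A|^2,\qquad Q(v)=(Lv|v),\qquad \|v\|_\Gamma^2=\int_\Gamma|\nabla v|^2+|A|^2v^2,$$
and
$$N=Q(V),\qquad M=\cD(LV).$$
Note that $\|v\|_{H^1}\le\|v\|_\Gamma$ and $|Q(v)|\le\|v\|_\Gamma^2$. From $N=-\cD(\kappa,LV)$ we get $N^2\le DM$.

\begin{proposition}\label{coerc}
Every dumbbell with sufficiently small waist satisfies
$$N\ge c\|V\|_\Gamma^2-Cr^2M-Cr^{2n-4}.$$
\end{proposition}

\begin{proof}
Otherwise there is a sequence of dumbbells with $r\to0$ for which $v=V/\|V\|_\Gamma$ satisfies
$$\limsup Q(v)\le0,\qquad r^2\cD(Lv)\to0,\qquad r^{n-2}=o(\|V\|_\Gamma).$$

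\step{a} We show that $v$ does not concentrate at the neck. As $\int|A|^2\le C$, the mean of $Lv$ is bounded. So $r\|Lv\|_2\to0$ by Lemma \ref{poinc}. The functions $\tilde v(s)=r^{(n-3)/2}v(rs)$ are bounded in $H^1_{loc}$. A subsequence converges locally uniformly to a symmetric Jacobi field on the catenoid. The limit has finite Dirichlet integral, and by (G3) it lies in $L_{2(n-1)/(n-3)}$ if $n\ge4$.

Symmetric Jacobi fields solve a second order ODE with vanishing derivative at the waist. They are therefore multiples of $x\cdot\nu=\rho\cos\theta-z\sin\theta$. This function has infinite Dirichlet integral if $n=3$, and it tends to $-z_\infty\ne0$ if $n\ge4$. Hence the limit is zero.

On the lower arc, $|\tilde v(s)-\tilde v(0)|^2\le C\log(2+s)$ by the bound on the Dirichlet integral. Dominated convergence gives
$$\int_\Gamma w^2v^2\le C\int_0^{s_1/r}(1+s)^{-n}\tilde v^2\,ds\to0.$$
By (G1) we conclude that $\int(|A|^2-(n-1))v^2\to0$.

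\step{b} It follows that $\liminf\|v\|_2>0$. By (G1) and (G3), a subsequence of $v|_{\Gamma^+}$ converges, strongly in $L_2$ and weakly in $H^1$, to an axially symmetric function $v_*\ne0$ on $\partial B(e_n,1)$. It has mean zero, and $\int|\nabla v_*|^2\le(n-1)\int v_*^2$. Hence $v_*=\beta\nu_z$ with $\beta\ne0$. By Lemma \ref{poinc},
$$D=-2\int_{\Gamma^+}(\kappa-\lambda)V\le\|V\|_\Gamma\big(Cr^{n-2}+o(1)\sqrt D\big),$$
and so $\sqrt D=o(\|V\|_\Gamma)$. On the other hand, for $\phi=|z|$ we have $|(V|\phi)|=|\cD(\kappa,\phi)|\le C\sqrt D$, while $(v|\phi)\to2\beta|B|\ne0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{waist}
Suppose $\|\kappa'\|_\infty+r\|\kappa''\|_\infty\le r^{-5/8}$. If $v$ is smooth, symmetric, and zero at the waist, then $Q(v)\ge-Cr^{-5/8}\|v\|_2^2$.
\end{lemma}

\begin{proof}
Use a fixed partition $\chi_1^2+\chi_2^2=1$, which changes $Q$ by $O(\|v\|_2^2)$. As $A$ is bounded away from the origin, we may assume that $v$ is supported on the part $\rho\le1/2$ of the lower arc. There $\varphi=\sin\theta=-\nu_z$ satisfies $\varphi\ge c\min(1,s/r)$. By translation invariance, $L\varphi=\kappa'\cos\theta$. Since $\kappa'(0)=0$, we have $|L\varphi|\le Cr^{-5/8}\varphi$. Now use
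$$Q(v)=2\int_{\Gamma^+}\varphi^2|\nabla(v/\varphi)|^2+(L\varphi/\varphi)v^2. \qedhere$$
\end{proof}

The last estimate of this section is needed only in the borderline dimension.

\begin{lemma}\label{meyers}
Let $n=3$. There is $p>2$ such that $\|\nabla q\|_{L_p(\Omega)}\le C\|V\|_\infty$ for all dumbbells.
\end{lemma}

\begin{proof}
{\bf (a)} Consider \eqref{MT}. We have $|\Gamma\cap B(x,R)|\le CR^2$ for all balls, and $V$ has mean zero. So the trace inequality \cite[Section 5.12]{Z} gives $|(V|\varphi)|\le C\|V\|_\infty\|\nabla\varphi\|_{L_1(\Omega)}$. By Meyers' estimate for the Neumann problem \cite{Gr}, the operator $-{\rm div}(k\nabla\cdot)$ is invertible, modulo constants, from $W^1_p(\Omega)$ to $W^1_{p'}(\Omega)^*$ for some $p>2$. The exponent and the bound depend only on $\Omega,k_1,k_2$. Apply this to \eqref{weak}.

\step{b} Consider \eqref{M}. The field $u=-k\nabla q$ is divergence free in $\Omega$, and it is tangent to $\partial\Omega$ and to $\{z=0\}$. Let $\Psi=\int_0^\rho u_z\,\rho\,d\rho$ be its stream function and put ${\sf a}=(\Psi/\rho)e_\phi$, with $e_\phi$ the azimuthal unit vector. Then $u={\rm curl}\,{\sf a}$, the field ${\sf a}$ is harmonic in both phases, and ${\sf a}=0$ on $\partial(\Omega^+)$.

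Along $\Gamma^+$ we have $\Psi'=-\rho V$, and $\Psi$ vanishes at both ends. By (G3), ${\sf a}|_{\Gamma^+}$ is Lipschitz with constant $C\|V\|_\infty$. Let $\tilde{\sf a}$ be a Lipschitz extension to $\R^3$, and let $d,d_0,d_1$ be the distances to the waist, to $\partial(\Omega^+)$, and to $\Gamma^+$. Then $|\tilde{\sf a}|\le C\|V\|_\infty d$, and $d_0+d_1\ge c|x|d$ in $\Omega^+$ by (G1) and (G2). So ${\sf a}_0=\tilde{\sf a}\,d_0/(d_0+d_1)$ agrees with ${\sf a}$ on $\partial(\Omega_i^+)$, and
$$|\nabla{\sf a}_0|\le C\|V\|_\infty/|x|,$$
which lies in $L_p$ for $p<3$.

The complement of $\Omega_i^+$ occupies a fixed fraction of every ball centered on $\partial(\Omega_i^+)$. Under this condition, a harmonic function with boundary values ${\sf a}_0$ satisfies $\|\nabla{\sf a}\|_{L_p}\le C\|\nabla{\sf a}_0\|_{L_p}$ for $p>2$ close to $2$. Here $p$ and $C$ depend only on the fraction and on the diameter. This is the boundary version of Meyers' estimate, see \cite{KK}.
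\end{proof}

\section{Evolution of the dissipation}
In this section $\Gamma(t)$, $0\le t\le T$, is a solution which consists of dumbbells, and we assume
\begin{equation}\label{boot}
r\le r_0,\qquad D\le Kr^{2n-4},\qquad \Gamma(0)\text{ has bounded geometry at scale }r(0).
\end{equation}
The constants $c,C$ do not depend on $K$ or $T$, whereas $r_0$ is small depending on $K$. The symbol $o(1)$ refers to $r_0\to0$. An estimate containing $\ep$ holds for each $\ep>0$, provided $r_0$ is small enough.

The waist radius need not vary slowly, so we replace it by the number $\bar r$ defined by $e(\bar r)=\Phi$. By Lemma \ref{area}, $\bar r$ is decreasing and
\begin{equation}\label{slow}
\bar r\asymp r,\qquad |\dot{\bar r}|/\bar r\le CD/\Phi=o(1).
\end{equation}
We introduce
$$\gamma=\bar r^{-7/4},\qquad F_1=D+N/\gamma,\qquad F_2=D+N/(2\gamma).$$

\begin{proposition}\label{evol}
Under the assumptions \eqref{boot} the following assertions hold.
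\begin{enumerate}
\item[{\bf (i)}] $|\kappa-(n-1)|\le r^{1/3}$.
\item[{\bf (ii)}] If $F_1\le0$, then $V\ne0$ at the waist.
\item[{\bf (iii)}] $\dot D\le-2N+\gamma D$.
\item[{\bf (iv)}] $\dot F_j\le-c\|V\|_\Gamma^2-M/(4\gamma)+Cr^{2n-4}$ for $j=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf (a)} Apply Proposition \ref{smooth} on $[\max(0,t-\bar r(t)^3),t]$, after a dilation by a multiple of $1/\bar r(t)$. By \eqref{boot} and \eqref{slow} we may take $\Lambda=1$, as $CK\bar r^n\le1$. So $\Gamma(t)$ has bounded geometry at scale $r$.

We now use \eqref{ell} and \eqref{interp}, with $\vartheta$ a small power of $r$ and $j$ large. The last term in \eqref{interp} is then an arbitrarily high power of $r$. It is negligible, because $\|V\|_2^2\ge cD\ge cr^{2n-4}$. Taking $f=\nabla q$, we obtain
\begin{equation}\label{e1}
\|\nabla\kappa\|_2^2+\|V\|_2^2\le r^{-1-\ep}D,\qquad
\Xi:=r^{-1}\|V\|_\infty+\|\nabla V\|_\infty\le r^{-1-n/2-\ep}\sqrt D\le r^{-3/2-\ep},
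\end{equation}
where the first estimate comes from summing over patches. By (G3) and H\"older's inequality, the $L_2$-norm of a function $f$ on a patch of $\Gamma$ is at most $r^{1-\ep}\|f\|_{H^1}$. Taking $f=V$ and $f=\kappa-\lambda$ in \eqref{interp}, we get
\begin{gather}
r\,\Xi\le r^{(3-n)/2-\ep}\|V\|_\Gamma,\qquad \Xi\sqrt D\le r^{(n-3)/2-\ep}\|V\|_\Gamma,\label{e2}\\
\sum_{j\le2}r^j\|\nabla^j(\kappa-\lambda)\|_\infty\le r^{(2-n)/2-\ep}\sqrt D\le r^{1/2-\ep}.\label{e3}
\end{gather}
Estimate \eqref{e3} and Lemma \ref{area} prove (i). If $V$ vanishes at the waist, then Lemma \ref{waist} and \eqref{e1} give $N\ge-r^{-13/8-\ep}D>-\gamma D$. This proves (ii).

\step{b} Extend $V\nu$ to a vector field $X$ which is supported within distance $cr$ of $\Gamma$ and satisfies $|\nabla X|\le C\Xi$. A dot will denote the derivative along $X$, so that $\dot\kappa=LV$. Suppose $f$ and $g$ are transported by $X$. Changing variables in \eqref{weak}, and using that $q_f$ and $q_g$ are minimizers, we find
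$$\frac d{dt}\cD(f,g)=\cB(f,g):=\int_\Omega k\big(({\rm div}X)I-\nabla X-\nabla X^{\sf T}\big)\nabla q_f\cdot\nabla q_g .$$
In particular $|\cB(f,g)|^2\le C\Xi^2\cD(f)\cD(g)$, and
$$\dot D=2\cD(\kappa,LV)+\cB(\kappa,\kappa)=-2N+\cB(\kappa,\kappa).$$
As $\Xi=o(\gamma)$, this proves (iii). We claim that
\begin{equation}\label{cubic}
|\cB(\kappa,\kappa)|=o(1)\|V\|_\Gamma^2.
\end{equation}
For $n\ge4$ this follows from \eqref{e2} and $\sqrt D\le C\|V\|_\Gamma$. For $n=3$ we use that the support of $X$ has volume $O(r)$. By Lemma \ref{meyers} and \eqref{e2},
$$|\cB(\kappa,\kappa)|\le C\Xi\sqrt D\,r^{1/2-1/p}\|V\|_\infty\le r^{1/2-1/p-\ep}\|V\|_\Gamma^2.$$

\step{c} Differentiating $(V|f)=-\cD(\kappa,f)$ for transported $f$ gives
$$(\dot V+\kappa V^2|f)=-\cD(LV,f)-\cB(\kappa,f).$$
We choose $f=LV$ at the given time. The metric evolves by $2VA$, and the derivative of $|A|^2$ is $-2A:\nabla^2V-2V{\rm tr}A^3$. Hence
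\begin{align*}
\dot N={}&-2M-2\cB(\kappa,LV)-2(\kappa V^2|LV)\\
&+\int_\Gamma-2VA(\nabla V,\nabla V)+2V^2(A:\nabla^2V+V{\rm tr}A^3)+\kappa V(|\nabla V|^2-|A|^2V^2).
\end{align*}
We remove the second derivatives of $V$ from the cubic terms by integration by parts, using ${\rm div}A=\nabla\kappa$. Since $|A|+|\nabla\kappa|\le C/r$ by (G1) and \eqref{e3}, we arrive at
$$\dot N\le-2M+C\Xi\sqrt{DM}+C\Xi\|V\|_\Gamma^2.$$
By \eqref{e2} we have $\Xi\sqrt{DM}/\gamma=o(1)\|V\|_\Gamma\sqrt{M/\gamma}$. Moreover $\Xi/\gamma=o(1)$ and $|\dot\gamma|/\gamma^2=o(1)$. Together with \eqref{cubic} this yields
$$\dot F_j\le-2N-M/(2\gamma)+o(1)\|V\|_\Gamma^2.$$
As $r^2=o(1/\gamma)$, assertion (iv) follows from Proposition \ref{coerc}.
\end{proof}

\section{Pinching in infinite time}
We first construct a path of initial surfaces which crosses the unstable direction of the neck.

\begin{proposition}\label{data}
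There is $K_0$ such that for all small $r$ there is a family of dumbbells $\Gamma^\tau$, $|\tau|\le1$, continuous in $C^\infty$, with the following properties.
\begin{enumerate}
\item[{\bf (i)}] They have waist radius $r(1+o(1))$ and bounded geometry at scale $r$, with constants independent of $r$. Moreover $|\kappa-(n-1)|\le r^{1/3}$ and $D\le K_0r^{2n-4}$.
\item[{\bf (ii)}] For $\tau=\pm1$ we have $N\le-cr^{-3}D$, and the two values of $V$ at the waist have opposite signs.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf (a)} Let $\chi(\rho)$ be a cut-off with $\chi=1$ for $\rho\le1/4$ and $\chi=0$ for $\rho\ge1/2$. Define the lower arc by
$$\cos\theta=\rho+(r^{n-2}-r^{n-1})\rho^{2-n}\chi(\rho),$$
and continue it by a unit circle. By \eqref{del}, $\kappa=n-1+(r^{n-2}-r^{n-1})\rho^{2-n}\chi'(\rho)$ on the lower arc. A dilation by $1+O(r^{n-2})$ corrects the volume. The result is a dumbbell $\Gamma^0$ with bounded geometry at scale $r$. Its curvature differs from a constant by a function which is supported away from the neck and is $O(r^{n-2})$ in every $C^j$. In particular $D\le Cr^{2n-4}$.

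Until the last step we dilate by $1/r$. Summing local elliptic estimates over unit patches gives, for $j\ge1$ and uniformly in $r$,
\begin{equation}\label{sob}
\|Gf\|_{H^j}+\cD(f)^{1/2}\asymp\|\nabla f\|_{H^j}+\cD(f)^{1/2},\qquad \cD(f)\le C\|f\|_{H^1}^2.
\end{equation}
In the new units $\cD(\kappa)^{1/2}+\|\nabla\kappa\|_{H^j}\le Cr^{n/2}$. So the velocity $V^0$ of $\Gamma^0$ satisfies $\|V^0\|_{H^j}\le Cr^{n/2}$.

\step{b} For symmetric $v$ with mean zero put $\|v\|_*^2=(G^{-1}v|v)$. Then $\|v\|_2^2\le\|v\|_*\cD(v)^{1/2}$. If $Q(v)<0$, then $\|v\|_{H^1}\le C\|v\|_2$, and hence $\|v\|_{H^1}\le C\|v\|_*$.

The Jacobi field $x\cdot\nu$ of the catenoid changes sign. So the catenoid carries a compactly supported symmetric function $v$ with $Q(v)<0$. We make its mean zero by subtracting a bump of large width $R$ and height $O(R^{1-n})$, whose energy tends to zero as $R\to\infty$. Transplant $v$ to $\Gamma^0$ by (G1). Then $Q(v)\le-c$. Also $\|v\|_*\le C$, since the local trace and Poincar\'e inequalities give $|(v|f)|\le C\cD(f)^{1/2}$.

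It follows that $Q$ attains a minimum $-\lambda_1$ on $\{\|v\|_*=1\}$, with $\lambda_1\asymp1$. The minimizer $\psi$ satisfies
$$GL\psi=-\lambda_1\psi,\qquad \cD(L\psi)=\lambda_1^2,\qquad \|\psi\|_{H^1}\le C.$$
By \eqref{sob} and elliptic regularity for $L$, we get $\|\psi\|_{H^j}\le C_j$ for all $j$.

Let $\psi_0\ge0$ be a fixed symmetric bump which equals $1$ at the waist, and apply Lemma \ref{waist} to $\psi-\psi(0)\psi_0$. In the present units this gives $-Cr^{11/8}\le-\lambda_1+C|\psi(0)|$. Hence $|\psi(0)|\ge c$.

\step{c} Let $\eta=\Lambda r^{n/2}$, with a large constant $\Lambda$. Define $\Gamma^\tau$ as the normal graph over $\Gamma^0$ of $\tau\eta\psi+a(\tau)\psi_0$, where $a(\tau)=O(\eta^2)$ is chosen to preserve the volume. Its mean curvature is $\kappa+\tau\eta L\psi+O(\eta^2)$ in every $H^j$.

Pull \eqref{weak} back by a diffeomorphism which is $O(\eta)$-close to the identity in every $C^j$ and is the identity outside a unit neighborhood of $\Gamma^0$. This changes the coefficients by $O(\eta)$. By the energy estimate and the local elliptic estimates, it changes $Gf$ in $H^j$ by at most $C\eta(\|\nabla f\|_{H^j}+\cD(f)^{1/2})$. Therefore
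$$D\le C\eta^2,\qquad V=V^0+\tau\eta\lambda_1\psi+O(\eta^2)=\eta\big(\tau\lambda_1\psi+O(1/\Lambda)+o(1)\big)\quad\text{in }H^j.$$
Fix $\Lambda$ large. For $\tau=\pm1$ we then have $N\le-c\eta^2\le-cD$, and $V$ has the sign of $\tau\psi(0)$ at the waist.

In the original units, $D$ is multiplied by $r^{n-4}$ and $N$ by $r^{n-7}$. The curvature has changed by $O(\eta/r)=O(r^{1/2})$. By (G4) all $\Gamma^\tau$ are dumbbells, and (i) and (ii) follow.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
We fix $K$ large compared to $K_0$, then $r_0$, and then the family of Proposition \ref{data} with $r$ much smaller than $r_0$. The solutions starting from $\Gamma^\tau$ are symmetric, by uniqueness. Let $T_\tau$ be the supremum of all $T$ such that on $[0,T]$ the solution exists, consists of dumbbells, satisfies \eqref{boot}, and has $F_1>0$. We put $T_\tau=0$ if $F_1(0)\le0$.

\step{a} We claim that
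\begin{equation}\label{better}
D\le C(K_0+1)r^{2n-4}\qquad\text{on }[0,T_\tau),
\end{equation}
with $C$ independent of $K$. Let $\gamma_0=\gamma(0)$. For $t\le1/\gamma_0$ we have $\gamma\le2\gamma_0$. As $N>-\gamma D$, Proposition \ref{evol}(iii) gives $\dot D\le3\gamma D$, and so $D\le CD(0)$ there.

Suppose $T_\tau>1/\gamma_0$. Integrating (iii) over $[0,1/\gamma_0]$, we find a time $t_0$ in this interval with $N\le C\gamma_0D(0)$. Hence $F_2(t_0)\le CD(0)$. Now $F_1>0$ implies $D\le2F_2$, and $F_2\le C\|V\|_\Gamma^2$ by \eqref{force}. So Proposition \ref{evol}(iv) and \eqref{slow} yield
$$\frac d{dt}\big(\bar r^{4-2n}F_2\big)\le-c\,\bar r^{4-2n}F_2+C.$$
This proves \eqref{better}.

\step{b} Suppose $T_\tau<\infty$. By \eqref{slow} and (G2), the ball radius is bounded below on $[0,T_\tau)$. So the solution continues beyond $T_\tau$, by Corollary \ref{cont}. The inequalities in \eqref{boot} and the curvature condition for dumbbells hold strictly at $T_\tau$. This follows from \eqref{better}, from $r\le C\bar r(0)$, and from Proposition \ref{evol}(i). By (G4) and continuous dependence, they persist for a short time and for nearby $\tau$.

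Therefore $F_1(T_\tau)=0$, unless $T_\tau=0$ and $F_1(0)<0$. At a zero of $F_1$ we have $M\ge N^2/D=\gamma^2D$. Proposition \ref{evol}(iv) and \eqref{force} then give
$$\dot F_1\le-\gamma D/4+Cr^{2n-4}<0.$$
So $F_1$ changes sign transversally, and $T_\tau$ is continuous at every $\tau$ where it is finite. By Proposition \ref{evol}(ii), the value of $V$ at the waist at time $T_\tau$ is non-zero. Its sign is thus locally constant in $\tau$.

For $\tau=\pm1$ we have $T_\tau=0$, because $\gamma=o(r^{-3})$, and the two signs are opposite. As $[-1,1]$ is connected, there is $\tau$ with $T_\tau=\infty$.

\step{c} This solution is global and consists of dumbbells. By \eqref{force} and \eqref{better},
$$-\frac d{dt}e(\bar r)=D\asymp\bar r^{2n-4}.$$
For $n\ge4$ this says $\frac d{dt}\bar r^{3-n}\asymp1$, and for $n=3$ it says $\frac d{dt}\log^2(1/\bar r)\asymp1$. Since $r\asymp\bar r$ and $\Phi\asymp e(r)$, assertion (c) of the theorem follows. In particular $r\to0$. Assertions (a) and (b) now follow from (G1), (G2) and Proposition \ref{evol}(i). \hfill$\square$

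\begin{thebibliography}{99}

\bibitem{AFJM} E.~Acerbi, N.~Fusco, V.~Julin, and M.~Morini. Nonlinear stability results for the modified Mullins-Sekerka and the surface diffusion flow. {\em J. Differential Geom.}, 113:1--53, 2019.

\bibitem{CS} J.~Chen and A.~Sun. Mean curvature flow with multiplicity 2 convergence in $\R^3$. {\em arXiv:2312.17457}.

\bibitem{CHN} K.~Chen, R.~Hu, and Q.-H. Nguyen. Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension. {\em arXiv:2606.12388}.

\bibitem{ES} J.~Escher and G.~Simonett. A center manifold analysis for the Mullins-Sekerka model. {\em J. Differential Equations}, 143:267--292, 1998.

\bibitem{FT} A.~Friedman and Y.~Tao. Nonlinear stability of the Muskat problem with capillary pressure at the free boundary. {\em Nonlinear Anal.}, 53:45--80, 2003.

\bibitem{FJM} N.~Fusco, V.~Julin, and M.~Morini. Consistency and asymptotic regularity for the Mullins-Sekerka flat flow in 3D. {\em arXiv:2612.22780}.

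\bibitem{GGHPS} F.~Gancedo, E.~Garc\'ia-Ju\'arez, S.~V. Haziot, N.~Patel, and R.~M. Strain. Nonlinear stability of 3D Muskat bubbles. {\em arXiv:2609.30197}.

\bibitem{GGPS} F.~Gancedo, E.~Garc\'ia-Ju\'arez, N.~Patel, and R.~M. Strain. Global regularity for gravity unstable Muskat bubbles. {\em arXiv:1902.02318}.

\bibitem{Gi} M.~Giaquinta. {\em Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton University Press, 1983.

\bibitem{Gr} K.~Gr\"oger. A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations. {\em Math. Ann.}, 283:679--687, 1989.

\bibitem{JMOS} V.~Julin, M.~Morini, F.~Oronzio, and E.~Spadaro. A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D. {\em arXiv:2406.17691}.

\bibitem{JMPS} V.~Julin, M.~Morini, M.~Ponsiglione, and E.~Spadaro. The asymptotics of the area-preserving mean curvature and the Mullins-Sekerka flow in two dimensions. {\em arXiv:2112.13936}.

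\bibitem{JN} V.~Julin and J.~Niinikoski. Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow. {\em arXiv:2005.13800}.

\bibitem{KK} T.~Kilpel\"ainen and P.~Koskela. Global integrability of the gradients of solutions to partial differential equations. {\em Nonlinear Anal.}, 23:899--909, 1994.

\bibitem{MR} S.~Montiel and A.~Ros. Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures. In {\em Differential geometry}, pages 279--296. Longman, 1991.

\bibitem{MPS} M.~Morini, M.~Ponsiglione, and E.~Spadaro. Long time behaviour of discrete volume preserving mean curvature flows. {\em arXiv:2004.04799}.

\bibitem{Ng} H.~Q. Nguyen. On well-posedness of the Muskat problem with surface tension. {\em arXiv:1907.11552}.

\bibitem{PS} J.~Pr\"uss and G.~Simonett. On the Muskat problem. {\em arXiv:1606.03683}.

\bibitem{Z} W.~P. Ziemer. {\em Weakly differentiable functions}. Springer, 1989.

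\end{thebibliography}
\end{document}
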